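\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage{amsthm,braket,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ROC}{\mathrm{ROC}}
\newcommand{\TPR}{\mathrm{TPR}}
\newcommand{\FPR}{\mathrm{FPR}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Optimal Guided Quantum Compression and Its Advantage over Classical Latent Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guided quantum compression uses class labels to decide how data are reduced before they reach a quantum classifier. Its benefit has so far been established by comparing trained models. Here, we prove an advantage over entire classes of models, for labels that depend on a random linear and a random quadratic function of $D$ features. We give a network that is trained in closed form. As $D\to\infty$, at any fixed rate of at most one qubit per eight features, its ROC curve lies strictly above that of every classical latent space of equal size whose encoder holds $o(D^2)$ bits about the task. It also lies strictly above that of the original architecture with $o(D)$ latent variables, while all unguided encoders approach random guessing as the rate decreases. We then determine the best possible quantum encoder under strong compression. For $\log D\ll n\ll D$ qubits and $G\ll D^2$ bits of guidance, the largest fraction of the quadratic signal that can be retained is asymptotic to $2n/[D\log_2(D/n)]+4G\ln2/D^2$.
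\end{abstract}

\maketitle

\section{Introduction}

Collider events have more features than a small quantum processor can accept, so quantum machine learning on such data begins with compression. Belis \emph{et al.}~\cite{belis} found that this step can decide the outcome. On simulated $t\bar tH(b\bar b)$ events, an auto-encoder trained without labels left a quantum classifier close to random guessing. They trained the two together instead, and named the method guided quantum compression (GQC). On kinematic features, the area under the receiver operating characteristic (ROC) curve rose from $0.508$ to $0.720$, against $0.699$ for a classical network. Later studies treated graphs~\cite{casals}, other supervised auto-encoders~\cite{odagiu} and learned embeddings~\cite{lamarre}.

Such comparisons leave open whether a better unguided encoder, or a better classical one, would close the gap. They also do not identify the best quantum encoder. Communication complexity gives partial answers. Amplitude encoding can convey a quadratic function of a vector with exponentially fewer qubits than bits~\cite{raz,gavinsky,gosset}, and related advantages are known for inference and learning~\cite{gilboa,zhao,predictive}. Limits on quantum messages come from random access codes~\cite{nayak} and matrix hypercontractivity~\cite{brw,bun}. For the quadratic signal studied here, those methods bound the fraction retained by $n$ qubits by $O(n/D)$. We show that this is too large by a factor of order $\log(D/n)$.

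We address these questions in a model with linear and quadratic class structure. First, we construct a network whose limiting ROC curve is better, at every working point, than those of the original GQC architecture and of the best guided classical compression. Second, we find the exact leading term of the quantum optimum as a function of the number of qubits and the amount of guidance.

The existence of a quantum advantage for quadratic functions is due to the works above. To our knowledge, the exact ROC comparison and the optimality theorem are new. The main step is a sharp second-order inequality for matrix-valued functions, proved in App.~\ref{app:sharp}. Its closest precedent is a commutative one: the edge-isoperimetric inequality for powers of the hypercube of Rashtchian and Raynaud~\cite{rr}, which has the same logarithm and is tight up to a constant. All results below are analytical.

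\section{Models}\label{sec:models}

\subsection{The Classification Task}

An event is a uniformly random unit vector $x\in\mathbb R^D$. Its label $y=\pm1$ satisfies $\E[y|x]=\eta(t(x))$. The link $\eta:\mathbb R\to(-1,1)$ is any fixed odd, strictly increasing Lipschitz function, such as $\tanh$. The \emph{score} is
\begin{equation}
t=\sqrt\alpha\,t_1+\sqrt{1-\alpha}\,t_2,\quad t_1=w\cdot x,\quad t_2=x^TAx,
\end{equation}
with fixed $\alpha\in[0,1)$. The first term shifts the feature means between the classes, and the second changes their correlations.

The \emph{task} $(w,A)$ is random. The vector $w$ and a $D\times D$ matrix $\Xi$ have independent standard normal entries, and $A$ is the traceless part of $(\Xi+\Xi^T)/2$ multiplied by $\sqrt{D/(D-1)}$. For each $x$, the values $t_1(x)$ and $t_2(x)$ are then independent standard normal variables. Hence the classes are balanced. Unlabelled events carry no information about the task.

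\subsection{The Encoder and the Classifier}

An \emph{$n$-qubit encoder} is a measurable map from $x$ to a density matrix $\rho(x)$ of dimension at most $2^n$. It is \emph{classical} if all $\rho(x)$ are diagonal. The state $\rho(x)$ is everything the classifier receives about the event. Repeated preparations therefore count towards $n$, while work space inside either device does not. The devices share no entanglement.

An encoder has \emph{$G$ bits of guidance} if it is selected from a list of at most $2^G$ encoders. The list may depend on any randomness independent of the task, including the training inputs. The selection may use full knowledge of the task. This covers every training procedure that shows the encoder at most $G$ labels. It also covers every encoder whose trained weights fit in $G$ bits, whatever the loss function and the size of the training set.

In all upper bounds, the classifier knows the task and the encoder and may perform any measurement.

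\subsection{Figures of Merit}

All probabilities include the draw of the task. Besides the true and false positive rates (TPR and FPR), we use the \emph{retained fraction} and the \emph{separation},
\begin{equation}
F=1-\min\E(t-\hat t\,)^2,\qquad \Delta=\max\E\,\hat y^2 .
\end{equation}
Here $\hat t$ and $\hat y$ are the posterior means of $t(x)$ and $y$ given the task and the measurement outcome, and the measurement is optimised. The least binary cross entropy $\mathcal L_C$ satisfies
\begin{equation}\label{eq:bce}
\Delta/2\le\ln2-\mathcal L_C\le\Delta\ln2 ,
\end{equation}
because a sign with mean $\hat y$ has entropy $\ln2-\sum_{j\ge1}\hat y^{2j}/[2j(2j-1)]$.

As a reference, let $(T,Z)$ be jointly normal with zero means, unit variances and correlation $\sqrt F$, and draw $y$ with mean $\eta(T)$. We write $\ROC_F$ for the optimal ROC curve based on $Z$, which is obtained by thresholding $Z$. It increases strictly with $F$ at every $\FPR\in(0,1)$; see App.~\ref{app:roc}.

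\section{Training Paradigms}\label{sec:paradigms}

We compare the three paradigms of Ref.~\cite{belis}, replacing each benchmark by a whole class of models.

\subsection{Classical}

The benchmark is the best classical encoder with $n$ latent bits and $G$ bits of guidance. Its architecture and running time are unrestricted.

\subsection{2Step}

The benchmark is the best $n$-qubit encoder with $G=0$. This includes any auto-encoder trained on unlabelled events, followed by any quantum feature map.

\subsection{Guided Quantum Compression}

The original GQC network has a single classical layer with $\ell$ outputs in front of its circuit~\cite{belis}. It sees the event only through $\ell$ linear forms. We allow these forms to be chosen optimally for the task, and we allow any circuit and any number of shots after them.

Our network, which we call \emph{symmetric GQC}, keeps one guided variable and spends the other qubits on correlations. From labelled samples of sizes $G$ and $M$, it computes
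\begin{align}
\hat w&=\frac DG\sum_{m=1}^{G}y_mx_m,\label{eq:w}\\
\hat A&=\frac{D(D+2)}{2M}\sum_{m=1}^{M}y_m\Big(x_mx_m^T-\frac ID\Big).\label{eq:A}
\end{align}
Only $\hat w$ enters the encoder.

The latent state has two parts. The first is $\hat w\cdot x$, clipped to $[-D,D]$ and rounded to a multiple of $1/D$. This takes $O(\log D)$ bits. The second is $\ket x^{\otimes S}$, where $\ket x=\sum_ix_i\ket i$. These copies lie in the symmetric subspace, so the known compression of identical copies~\cite{plesch} stores them without loss in dimension $\binom{D+S-1}{S}$.

The classifier measures $\hat A$ on each copy and takes the mean $\bar A$ of the $S$ outcomes. It then thresholds
\begin{equation}\label{eq:out}
\hat w\cdot x+W_S\,\bar A,\qquad W_S=\frac{2S}{D+2S}.
\end{equation}
Training requires no iterative optimisation, no coupling hyperparameter and no knowledge of $\eta$ or $\alpha$.

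\section{Results}\label{sec:results}

\begin{table*}[t]
\begin{ruledtabular}
\begin{tabular}{lll}
Model & Limiting performance & Status\\ \hline
2Step, any encoder & $\TPR-\FPR\le\sqrt{2R\ln2}$ & upper bound\\
Original GQC, $\ell\ll D$ & $\ROC_F$ with $F=\alpha$ & upper bound\\
Classical, any encoder & $\ROC_F$ with $F=\alpha+(1-\alpha)(1-4^{-R})^2$ & exact optimum\\
Symmetric GQC & $\ROC_F$ with $F=\alpha+(1-\alpha)\,2\gamma/(1+2\gamma)$ & attained
\end{tabular}
\end{ruledtabular}
\caption{\textit{Comparison of the paradigms} at $R$ latent bits or qubits per feature, under the assumptions of Theorem~\ref{thm:roc}.}
\label{tab}
\end{table*}

All limits are for $D\to\infty$, and $u\ll v$ means $u/v\to0$. The first theorem, summarised in Tab.~\ref{tab}, concerns a fixed compression rate.

\begin{theorem}\label{thm:roc}
Let $n/D\to R>0$ and $D\ll G\ll D^2$. Define $\gamma>0$ by $R=(1+\gamma)\log_2(1+\gamma)-\gamma\log_2\gamma$. In the limit, the following hold.
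\begin{enumerate}
\item[(a)] Symmetric GQC with $M\gg D^2$ attains $\ROC_F$ with $F=\alpha+(1-\alpha)\,2\gamma/(1+2\gamma)$.
\item[(b)] The optimal curve for classical encoders with $G$ bits of guidance is $\ROC_F$ with $F=\alpha+(1-\alpha)(1-4^{-R})^2$.
\item[(c)] No model that sees $x$ only through $\ell\ll D$ linear forms exceeds $\ROC_\alpha$, even with unlimited guidance and qubits.
\item[(d)] Every unguided $n$-qubit encoder has $\TPR-\FPR\le\sqrt{2R\ln2}$.
\end{enumerate}
For $R\le1/8$, the curve in (a) lies strictly above the curve in (b) at every $\FPR\in(0,1)$. It lies strictly above the curve in (c) for every $R$.
\end{theorem}

Guidance and quantum encoding thus recover different parts of the score. Guidance recovers the linear part at negligible cost in qubits, whereas unguided encoders lose everything as $R\to0$. The quadratic part has too many coefficients for the encoder to hold, and there the type of latent space matters.

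For $\gamma=10^{-2}$, or $R\approx0.081$, the formulas give a retained share of the quadratic part of $0.0196$ for qubits and $0.0113$ for bits. For $\gamma=10^{-3}$ they give $0.0020$ and $0.00025$. The absolute difference is small, but the ratio diverges as $R\to0$.

The second theorem shows that no quantum encoder does better on the quadratic part under strong compression. Let $F_Q,\Delta_Q$ be the optima over $n$-qubit encoders with $G$ bits of guidance, and let $F_C,\Delta_C$ be the classical optima.

\begin{theorem}\label{thm:opt}
Let $\alpha=0$, $\log D\ll n\ll D$ and $0\le G\ll D^2$. Then
\begin{align}
F_Q&=(1+o(1))\left[\frac{2n}{D\log_2(D/n)}+\frac{4G\ln2}{D^2}\right],\label{eq:FQ}\\
F_C&\le(4+o(1))\,\frac{\big(n\ln2+\sqrt{G\ln2}\,\big)^2}{D^2}.\label{eq:FC}
\end{align}
The optimum in Eq.~\eqref{eq:FQ} is attained by $\ket x^{\otimes S}$ together with one guided quadratic variable. If also $G\ll nD/\log(D/n)$, the copies alone suffice, and
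\begin{equation}\label{eq:sep}
\Delta_Q=(\eta_1^2+o(1))F_Q,\qquad \Delta_C=O\Big(\frac{n^2+G}{D^2}\Big),
\end{equation}
where $\eta_1=\E[T\eta(T)]>0$ for a standard normal $T$.
\end{theorem}

In the last regime $\Delta_Q/\Delta_C\to\infty$. By Eq.~\eqref{eq:bce}, the quantum latent space then lowers the cross entropy, the classification loss of Ref.~\cite{belis}, by an unboundedly larger amount in ratio than any classical one of the same size. Equation~\eqref{eq:FQ} also gives the exchange rate between the two resources: to leading order, $n$ qubits are worth $nD/[2\ln(D/n)]$ bits of guidance.

Theorem~\ref{thm:opt} is proved in Apps.~\ref{app:sharp} and~\ref{app:opt}, and Theorem~\ref{thm:roc} in App.~\ref{app:roc}. Both use the tools of App.~\ref{app:tools}.

\section{Conclusions}

Reference~\cite{belis} reported that a guided quantum model outperformed one unguided model and one classical network. In the setting studied here, both comparisons become theorems about all encoders with the stated resources. The network that achieves them improves on the original architecture and is trained by two sample averages. Its encoding of correlations is optimal under strong compression, including the leading constant.

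The results have three limitations. First, they are asymptotic and concern isotropic data. They give no new performance figure on the $t\bar tH(b\bar b)$ dataset. Second, the quantum advantage is one of latent size, and it requires an encoder that knows less about the task than the classifier does. A single layer with $\ell$ outputs and $b$-bit weights meets this condition when $\ell b\ll D$. An encoder with $G\gg D^2$ could compute the score itself. Third, we have not determined the quantum optimum at a fixed rate $R$, where Theorem~\ref{thm:roc}(a) is only an achievable curve.

\onecolumngrid
\appendix

\section{Tools}\label{app:tools}

Write $N=2^n$, $\nu=n\ln2$ and $q=x\cdot x'$. All error terms are uniform over encoders. Quadratic forms $x^TBx$ with $B$ symmetric and traceless make up a space of dimension $K=(D-1)(D+2)/2$, in which
\begin{equation}\label{eq:norm}
\E(x^TBx)^2=\frac{2\|B\|_F^2}{D(D+2)}.
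\end{equation}
An orthonormal basis $\phi_1,\dots,\phi_K$ satisfies $\sum_j\phi_j(x)\phi_j(x')=KP_2(q)$, where $P_2(q)=(Dq^2-1)/(D-1)$. In this basis $t_2=\sum_ja_j\phi_j$ with $a\sim\mathcal N(0,I/K)$. The covariance of $t(x)$ and $t(x')$ is $\xi(q)=\alpha q+(1-\alpha)P_2(q)$.

\subsection{The variance retained by an encoder}

Fix an encoder, write $\bar\rho=\E\rho(x)=\sum_j\lambda_j\ket j\!\bra j$, and restrict to the support of $\bar\rho$. For a real function $f$, let $V(f)$ be $\E f^2$ minus the least mean squared error in estimating $f(x)$ from $\rho(x)$. Personick's formula~\cite{personick} states that
\begin{equation}\label{eq:pers}
V(f)=\sum_{j,k}\frac{2\,|\bra j\E[f\rho]\ket k|^2}{\lambda_j+\lambda_k}.
\end{equation}
This is a quadratic form with $0\le V(f)\le\E f^2$. The quantities $F$ and $\Delta$ are the task averages of $V(t)$ and $V(\eta(t))$ for the selected encoder.

Since $\int e^{i\omega u}\sech(\pi u)\,du=\sech(\omega/2)$, we have $V(f)=\E_\rho f(x)f(x')$, where $\E_\rho$ refers to the joint density
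\[
p(x,x')=\int\sech(\pi u)\,\tr\!\big[\rho(x)\,\bar\rho^{-1/2+iu}\rho(x')\,\bar\rho^{-1/2-iu}\big]\,du .
\]
This is an average of rotated Petz maps, as in Ref.~\cite{junge} but with a different weight. Both marginals are uniform, and
\begin{equation}\label{eq:h}
0\le p(x,x')\le h(x'):=\tr[\bar\rho^{-1}\rho(x')],\qquad h\ge1,\qquad\E h\le N .
\end{equation}
The spherical cap bound therefore gives $\Pr_\rho(|q|>u)\le2Ne^{-Du^2/2}$. Integrating this tail,
\begin{equation}\label{eq:mom}
\E_\rho q^2\le2(\nu+2)/D,\qquad\E_\rho q^6=O\big((\nu+1)^3/D^3\big).
\end{equation}
Let $\eta_j$ be the coefficients of $\eta$ in the orthonormal Hermite basis, so that $\sum_j\eta_j^2\le1$. For a fixed encoder, averaging over the task and using Mehler's formula gives
\begin{equation}\label{eq:mehler}
W(\rho):=\E\,V(t_2)=\E_\rho P_2(q),\qquad\E\,V(\eta(t))=\sum_{j\ \mathrm{odd}}\eta_j^2\,\E_\rho\xi(q)^j .
\end{equation}

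\subsection{Two concentration bounds}

Let $B$ be symmetric and traceless with $\|B\|_F=1$, and let $g$ be a standard normal vector with direction $x$. Since $\E[g^TBg\,|\,x]=Dx^TBx$, Jensen's inequality and the chi-square estimate of Ref.~\cite{lm} give
\[
\ln\E e^{uDx^TBx}\le\ln\E e^{ug^TBg}\le u^2/(1-2u),\qquad0<u<1/2 .
\]
Suppose that $\E'$ refers to a probability density on the sphere bounded by $e^k$. Jensen's inequality gives $uD\,\E'x^TBx\le k+u^2/(1-2u)$. Choosing $u=\sqrt k/(1+2\sqrt k)$ and optimising over $B$ yields the usual classical level-two inequality,
\begin{equation}\label{eq:lev2}
\|\E'xx^T-I/D\|_F\le(2k+2\sqrt k)/D .
\end{equation}

Next, let $Y_1,\dots,Y_{2^G}$ be nonnegative $L$-Lipschitz functions of $a$. By Gaussian concentration, $\max_e(Y_e-\E Y_e)$ exceeds $u>0$ with probability at most $2^Ge^{-Ku^2/(2L^2)}$. Hence
\begin{equation}\label{eq:conc}
\big(\E\max_eY_e^2\big)^{1/2}\le\max_e\E Y_e+L\sqrt{2(G\ln2+1)/K}.
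\end{equation}

\subsection{A first-order inequality}

The next lemma is an infinitesimal form of the entropy argument for random access codes~\cite{nayak}. Here $H$ is the von Neumann entropy in nats, and difference quotients are extended by continuity.

\begin{lemma}\label{lem:one}
Every finite-dimensional encoder satisfies
\[
(D-1)\sum_{i,j,k}|\bra j\E[x_i\rho]\ket k|^2\,\frac{\ln\lambda_j-\ln\lambda_k}{\lambda_j-\lambda_k}\le2H(\bar\rho).
\]
\end{lemma}

\begin{proof}
Write $x=g/|g|$ and $g=(z_1+\dots+z_m)/\sqrt m$ with independent standard normal vectors $z_r$. By strong subadditivity, Holevo information is superadditive over independent inputs. The Holevo information about $z_1$ is thus at most $H(\bar\rho)/m$. It equals the mean relative entropy of $\rho_z$ with respect to $\bar\rho$, where for each fixed $z$
\[
\rho_z:=\E[\rho\,|\,z_1=z]=\bar\rho+m^{-1/2}\,\E[(z\cdot g)\rho]+O(1/m).
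\]
For traceless Hermitian $X$, the relative entropy of $\bar\rho+X$ with respect to $\bar\rho$ is
\[
\frac12\sum_{j,k}|X_{jk}|^2\,\frac{\ln\lambda_j-\ln\lambda_k}{\lambda_j-\lambda_k}+o(\|X\|^2).
\]
Multiply by $m$, let $m\to\infty$ and average over $z$ using Fatou's lemma. Finally, $\E[g_i\rho]=\E|g|\;\E[x_i\rho]$ and $(\E|g|)^2\ge D-1$.
\end{proof}

\section{The sharp second-order inequality}\label{app:sharp}

In this appendix and the next, $\log D\ll n\ll D$. Put
\[
\beta=\nu/D,\qquad\Lambda=\ln(1/\beta),\qquad s=\beta/\Lambda .
\]
Then $\beta\to0$, $Ds\to\infty$ and $s\sim n/[D\log_2(D/n)]$.

\begin{proposition}\label{prop}
Every $n$-qubit encoder satisfies $W(\rho)\le(2+o(1))s$.
\end{proposition}

Multiplication by $x_ix_{i'}$ consists of two first-order steps. We will apply Lemma~\ref{lem:one} to auxiliary encoders that contain the states reached after the first step.

We work on the Hilbert space of square-integrable $\mathbb C^N$-valued functions on the sphere. The \emph{density} of a finite-rank positive operator $\sigma=\sum_j\lambda_j\ket{e_j}\!\bra{e_j}$ is the function $\sum_j\lambda_j|e_j(x)|^2$. It is linear and monotone in $\sigma$. Define
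\[
\Phi(\sigma)=\sum_ix_i\sigma x_i ,
\]
where $x_i$ acts by multiplication. This map is completely positive. Because $\sum_ix_i^2=1$, it is unital and preserves traces and densities. It multiplies ranks by at most $D$.

For $\lambda,\mu>0$ and $\omega=|\ln(\lambda/\mu)|$, define
\begin{equation}\label{eq:b}
b(\lambda,\mu)=\lambda\mu\,\frac{\ln\lambda-\ln\mu}{\lambda-\mu}=\sqrt{\lambda\mu}\,\frac{\omega/2}{\sinh(\omega/2)}\ \ge\ \omega\min(\lambda,\mu).
\end{equation}

\begin{lemma}\label{lem:two}
Let $\sigma=\sum_j\lambda_j\ket{e_j}\!\bra{e_j}$ and $\tau=\sum_k\mu_k\ket{f_k}\!\bra{f_k}$ be spectral decompositions of positive operators, each of rank at most $DN$. Put $p=\tr(\sigma+\tau)$, and suppose that $\sigma+\tau$ has density at most $D^7p$. With $m_{jk}=\sum_i|\langle e_j,x_if_k\rangle|^2$,
\[
\sum_{j,k}m_{jk}\,b(\lambda_j,\mu_k)\le\beta'p ,
\]
where $\beta'=(1+o(1))\beta$ depends only on $D$ and $n$.
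\end{lemma}

\begin{proof}
Both sides are homogeneous, so we rescale to $p=D^{-7}$. The density is then at most one. Let $X_\pm(x)$ be the Gram matrix of the vectors $\sqrt{\lambda_j}\,e_j(x)$ and $\pm\sqrt{\mu_k}\,f_k(x)$. The matrix $[X_+(x)+X_-(-x)]/2$ is positive and has trace at most one. Add one diagonal entry to make its trace one, and call the result $\rho'(x)$.

The mean of $\rho'$ is diagonal with entries $\lambda_j$, $\mu_k$ and $1-p$, since the off-diagonal blocks cancel. Its entropy is at most $p\ln(2eDN/p)=p\,(\nu+O(\ln D))$. In $\E[x_i\rho']$ the off-diagonal blocks add, and give the entries $\sqrt{\lambda_j\mu_k}\langle e_j,x_if_k\rangle$ and their conjugates. Lemma~\ref{lem:one} now gives the claim, because $\ln D\ll\nu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
Let $\lambda_j$ again be the eigenvalues of $\bar\rho$. The functions $e_j(x)=\lambda_j^{-1/2}\sqrt{\rho(x)}\ket j$ are orthonormal, and $\sigma=\sum_j\lambda_j\ket{e_j}\!\bra{e_j}$ has density one. Put
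\[
c_{jk}=\sum_{i,i'}|\langle e_j,x_ix_{i'}e_k\rangle|^2=\tr\big[\Phi(\ket{e_j}\!\bra{e_j})\,\Phi(\ket{e_k}\!\bra{e_k})\big].
\]
Since $P_2(q)\le q^2$, Eqs.~\eqref{eq:pers} and~\eqref{eq:mehler} give
\begin{equation}\label{eq:Q}
W(\rho)\le\sum_{i,i'}V(x_ix_{i'})=\sum_{j,k}\frac{2\lambda_j\lambda_k}{\lambda_j+\lambda_k}\,c_{jk}.
\end{equation}
Throughout, $D$ is sufficiently large.

\emph{Step 1: a bound of the right order.} We claim that
\begin{equation}\label{eq:rough}
Q:=\sum_{j,k}\sqrt{\lambda_j\lambda_k}\,c_{jk}=\tr\big[\Phi(\sqrt\sigma)^2\big]\le17s .
\end{equation}
We may assume $Q\ge s\ge1/D$. The operator $\tau=\Phi(\sqrt\sigma)^2/Q$ has trace one and rank at most $DN$. The Kadison--Schwarz inequality $\Phi(\sqrt\sigma)^2\le\Phi(\sigma)$ shows that its density is at most $D$. Thus Lemma~\ref{lem:two} applies to $\sigma$ and $\tau$ with $p=2$. In its notation,
\[
\sqrt Q=\tr[\Phi(\sqrt\sigma)\sqrt\tau\,]=\sum_{j,k}m_{jk}\sqrt{\lambda_j\mu_k}.
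\]
For any $u>0$, the cases $\omega/2>u$ and $\omega/2\le u$ in Eq.~\eqref{eq:b} give
\[
\sqrt{\lambda\mu}\le e^{-u}(\lambda+\mu)+\frac{\sinh u}{u}\,b(\lambda,\mu).
\]
The row and column sums of $(m_{jk})$ are at most one. Hence $\sqrt Q\le2e^{-u}+\beta'e^u/u$. Choose $e^{-u}=\sqrt s$, so that $u\ge\Lambda/2$. Then $\sqrt Q\le(4+o(1))\sqrt s$, which proves Eq.~\eqref{eq:rough}.

\emph{Step 2: reduction to a nearly flat spectrum.} Fix $L\ge1$. Cut the axis of $\ln\lambda$ into windows of length $L$, with a uniformly random offset. Two eigenvalues at distance $\omega$ on this axis are separated with probability at most $\omega/L$. Their weight in Eq.~\eqref{eq:Q} is $\sqrt{\lambda_j\lambda_k}\sech(\omega/2)$, and $\omega\sech(\omega/2)\le2$. So for some offset, the separated pairs contribute at most $2Q/L$.

For a window $J$, let $P_J$ project onto the corresponding $e_j$, and put $\sigma_J=\sigma P_J$. Within a window, bound the weight by $(\lambda_j+\lambda_k)/2$. This gives
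\begin{equation}\label{eq:win}
W(\rho)\le\sum_J\tr[\Phi(\sigma_J)\Phi(P_J)]+34s/L .
\end{equation}
Each term is at most $p_J=\tr\sigma_J$, because $\Phi(P_J)\le I$. Eigenvalues below $1/(ND^2)$ have total mass at most $D^{-2}$, and the others occupy at most $D$ windows. The windows with $p_J<D^{-3}$ therefore contribute at most $2D^{-2}=o(s)$.

\emph{Step 3: a single window.} Fix $\varepsilon\in(0,1/4)$; implied constants may now depend on $L$ and $\varepsilon$. Take a window with $p_J\ge D^{-3}$, and write $P=P_J$, $d=\rank P$ and $\hat\sigma=\sigma_J/p_J$. Then
\[
e^{-L}P/d\le\hat\sigma\le e^LP/d ,
\]
so both $\hat\sigma$ and $P/d$ have density at most $D^4$. For $0<\theta\le1$, let $\Pi_\theta$ be the spectral projection of $\Phi(P)$ for the interval $[\theta,1]$. Define
\[
\zeta_\theta=\frac{\rank\Pi_\theta}{d},\qquad E_\theta=\frac{\tr[\Phi(P)\Pi_\theta]}{d},\qquad M_\theta=\tr[\Phi(\hat\sigma)\Pi_\theta].
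\]
These are nonincreasing in $\theta$, and
\[
\theta\zeta_\theta\le E_\theta,\qquad M_\theta\le\min(1,e^LE_\theta),\qquad\tr[\Phi(\hat\sigma)\Phi(P)]=\int_0^1M_\theta\,d\theta .
\]
Let $\theta\ge s$ and $0<v\le D$. Since $\Pi_\theta\le D\,\Phi(P)$, the operator $\tau=v\Pi_\theta/d$ has density at most $D^6$. Apply Lemma~\ref{lem:two} to the pairs $(P/d,\tau)$ and $(\hat\sigma,\tau)$. We obtain
\begin{align}
E_\theta\,b(1,v)&\le\beta'(1+v\zeta_\theta),\label{eq:I}\\
M_\theta\,(\ln v-L)&\le\beta'(1+v\zeta_\theta).\label{eq:II}
\end{align}
The second line uses Eq.~\eqref{eq:b} when $v\ge e^L$, and is trivial otherwise. We use these inequalities at three scales.

(i) Let $\theta=\theta_0:=(1+4\varepsilon)s$. If $\zeta_\theta>1/\varepsilon$, take $v=1/(\varepsilon\zeta_\theta)$ in Eq.~\eqref{eq:I}. With $b(1,v)\ge v\ln(1/v)$ and $E_\theta\ge\theta\zeta_\theta$, this gives
\[
\ln(\varepsilon\zeta_\theta)\le(1+\varepsilon)\beta'/\theta_0\le(1-\varepsilon)\Lambda .
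\]
In either case $\zeta_\theta\le\beta^{\varepsilon-1}/\varepsilon$. Equation~\eqref{eq:I} with $v=1$ then gives $E_{\theta_0}=O(\beta^\varepsilon)$. Hence $M_\theta=O(\beta^\varepsilon)$ for all $\theta\ge\theta_0$.

(ii) Let $\theta\ge4\beta$. Equation~\eqref{eq:I} with $v=1$ gives $4\beta\zeta_\theta\le E_\theta\le2\beta(1+\zeta_\theta)$. Hence $\zeta_\theta\le1$, $E_\theta\le4\beta$ and $M_\theta=O(\beta)$.

(iii) Let $\theta\ge\Lambda^{-2}$. By (ii), $\zeta_\theta\le4\beta\Lambda^2$. Take $v=1/(\beta\Lambda^3)$ in Eq.~\eqref{eq:II}. Then $v\zeta_\theta=o(1)$ and $\ln v-L\sim\Lambda$, so $M_\theta\le(1+o(1))s$.

Splitting the integral at $\theta_0$, $4\beta$ and $\Lambda^{-2}$, we find
\[
\int_0^1M_\theta\,d\theta\le\theta_0+O(\beta^{1+\varepsilon})+O(\beta\Lambda^{-2})+(1+o(1))s=(2+4\varepsilon+o(1))s .
\]
Multiply by $p_J$ and sum in Eq.~\eqref{eq:win}. This gives $W(\rho)\le(2+4\varepsilon+34/L+o(1))s$, and $\varepsilon$ and $L$ are arbitrary.
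\end{proof}

\section{Proof of Theorem~\ref{thm:opt}}\label{app:opt}

\emph{Upper bound on $F_Q$.} For a fixed encoder, write $V(t_2)=a^TJa$. The $K\times K$ matrix $J$ satisfies $0\le J\le I$ and $\tr J=KW(\rho)$. We first show that it has few large eigenvalues.

Fix $\varepsilon\in(0,1)$. Choose the basis $\phi_j$ to diagonalise $J$, with the eigenvalues that are at least $\varepsilon$ in the first $r$ positions. Put $k(x,x')=\sum_{j\le r}\phi_j(x)\phi_j(x')$. For fixed $x'$, this is a traceless quadratic form in $x$. By Eq.~\eqref{eq:norm}, its matrix has Frobenius norm at most $D\sqrt{k(x',x')}$. Equations~\eqref{eq:h} and~\eqref{eq:lev2} therefore give
\[
\varepsilon r\le\E_\rho k(x,x')\le\E\Big[\sqrt{k(x',x')}\,\big(3\ln h(x')+1\big)\Big]=O(n\sqrt r).
\]
The last step uses Cauchy--Schwarz, $\E k(x',x')=r$ and $\Pr(\ln h>\nu+u)\le e^{-u}$. Thus $r\le r_0=O(n^2/\varepsilon^2)$.

Let $u=(1-\varepsilon)/2$, and let $W^*$ be the supremum of $W(\rho)$ over $n$-qubit encoders. Treating the large and small eigenvalues separately,
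\[
\ln\E e^{uKa^TJa}=-\tfrac12\tr\ln(I-2uJ)\le\frac{r_0}2\ln\frac1\varepsilon+\frac{uKW^*}{1-\varepsilon}.
\]
For a list of $2^G$ encoders, bound the exponential of the maximum by the sum of the exponentials. Jensen's inequality gives
\[
\E\max_ea^TJ_ea\le\frac1{1-\varepsilon}\left[W^*+\frac{2G\ln2+r_0\ln(1/\varepsilon)}K\right].
\]
Here $r_0/K=O(\beta^2/\varepsilon^2)=o(s)$ and $K\sim D^2/2$. Proposition~\ref{prop}, followed by $\varepsilon\to0$, gives the upper bound in Eq.~\eqref{eq:FQ}.

\emph{Attainment.} Let $f=x^TBx$ with $B$ symmetric and traceless, and measure $B$ on $\ket x$. The outcome has conditional mean $f(x)$. Its mean square is $\|B\|_F^2/D=(1+D/2)\E f^2$, so its average conditional variance is $(D/2)\E f^2$. The mean $\bar B$ of $S$ outcomes therefore satisfies
\begin{equation}\label{eq:copies}
\E(f-W_S\bar B)^2=(1-W_S)\,\E f^2 .
\end{equation}
Since $\binom{D+S-1}S\le[e(D+S)/S]^S$, we can store $S\sim n/\log_2(D/n)$ copies while leaving $O(\log D)$ qubits free. Then $W_S\sim2s$. This suffices if $G\le D$, because the guidance term is then $o(s)$.

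If $G>D$, draw $2^G$ independent uniform unit vectors $v\in\mathbb R^K$, and select the one maximising $(v\cdot a)^2$. For $K^{-1/2}\ll u\ll1$, the cap $\{v\cdot a\ge u|a|\}$ has measure $e^{-(1+o(1))Ku^2/2}$. Hence the selected vector satisfies $\E(v\cdot a)^2\ge(1-o(1))\,2G\ln2/K$.

The encoder stores $f_v(x)=\sum_jv_j\phi_j(x)$ to precision $D^{-2}$. This takes $O(\log D)$ bits, since $|f_v|\le\sqrt K$. The classifier uses the copies to estimate the remainder $t_2-(v\cdot a)f_v$. By Eq.~\eqref{eq:copies}, its total mean squared error is $[1-\E(v\cdot a)^2](1-W_S)+O(D^{-2})$. This completes the proof of Eq.~\eqref{eq:FQ}.

\emph{Classical encoders.} Let the message $m$ have probability $p_m$, and put $C_m=\E[xx^T|m]$. Under $\E_\rho$, the points $x,x'$ are independent given $m$. Thus
\[
W(\rho)=\frac D{D-1}\sum_mp_m\|C_m-I/D\|_F^2\le(4+o(1))\beta^2 .
\]
Here we used Eq.~\eqref{eq:lev2} with $k=\ln(1/p_m)$, and $\Pr(k>\nu+u)\le e^{-u}$. The function $\sqrt{V(t_2)}$ is $1$-Lipschitz in $a$, so Eq.~\eqref{eq:conc} gives Eq.~\eqref{eq:FC}.

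\emph{Separation.} By Eqs.~\eqref{eq:mom} and~\eqref{eq:mehler}, every fixed encoder has $\E V(\eta(t_2))=\eta_1^2W(\rho)+O(\beta^3)$. The function $\sqrt{V(\eta(t_2))}$ is Lipschitz in $a$, with the Lipschitz constant of $\eta$. By Eq.~\eqref{eq:conc}, guidance raises the optimal $\sqrt\Delta$ by $O(\sqrt{G+1}/D)$. This is $o(\sqrt s)$ in the stated regime, and Eq.~\eqref{eq:sep} follows. \qed

\section{Proof of Theorem~\ref{thm:roc}}\label{app:roc}

We use the standard facts that $\|A\|_F^2/D^2\to1/2$ and $\|A\|_{\rm op}=O(\sqrt D)$ in probability.

\subsection{Symmetric GQC}

By Stirling's formula, the qubit budget allows $S/D\to\gamma$. The functions $\hat t_1=\hat w\cdot x$ and $\hat t_2=x^T\hat Ax$ are unbiased estimates of the projections of $\eta(t)$ onto linear and traceless quadratic forms. Their mean squared $L^2$ errors are at most $D/G$ and $K/M$, which tend to zero.

The remainder $\eta(t)-\eta_1t$ has covariance at most $|\xi(q)|^3$ in absolute value. Its two projections have mean squared norms at most $D\,\E|q\,\xi(q)^3|$ and $K\,\E|P_2(q)\xi(q)^3|$, where $x$ and $x'$ are now independent. Both are $O(D^{-1/2})$ by Cauchy--Schwarz, since $\E q^2=1/D$, $\E P_2^2=1/K$ and $\E\xi^6=O(D^{-3})$. With $c=\eta_1\sqrt{1-\alpha}$, it follows that
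\[
\hat t_1-\eta_1\sqrt\alpha\,t_1\to0,\qquad\hat t_2-c\,t_2\to0\qquad\text{in mean square.}
\]
By Eq.~\eqref{eq:norm}, $\|\hat A-cA\|_F=o(D)$ in probability. Hence $\|\hat A\|_{\rm op}=o(D)$ and $\|\hat A\|_F^2/D^2\to c^2/2$ in probability.

Condition on the task, the training data and $x$. Then $\bar A-\hat t_2(x)$ is a sum of $S$ independent centred terms, each bounded by $2\|\hat A\|_{\rm op}/S\to0$. Its variance is $(x^T\hat A^2x-\hat t_2^{\,2})/S$. Over $x$, the quantity $x^T\hat A^2x/D$ has mean $\|\hat A\|_F^2/D^2$ and variance at most $2\tr\hat A^4/D^4\to0$. The conditional variance therefore tends to $c^2/(2\gamma)$ in probability.

By the Berry--Esseen theorem, this measurement noise is asymptotically normal and independent of $(t_1,t_2)$. Clipping and rounding have a vanishing effect. The output in Eq.~\eqref{eq:out}, divided by $\eta_1$, thus converges jointly with $t$ to
\[
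\sqrt\alpha\,t_1+\sqrt{1-\alpha}\,\frac{2\gamma}{1+2\gamma}\Big(t_2+\frac{Z}{\sqrt{2\gamma}}\Big),
\]
where $Z$ is an independent standard normal variable. Its variance and its covariance with $t$ both equal $\alpha+(1-\alpha)2\gamma/(1+2\gamma)$. This proves (a).

\subsection{Classical encoders}

Put $r_*=1-4^{-R}$. For attainment, store $\hat w\cdot x$ as before, together with the nearest point $\hat x$ of a random spherical codebook of rate $R-o(1)$. The usual random coding argument~\cite{shannon} gives $(x\cdot\hat x)^2\to r_*$, because a cap $\{q\ge u\}$ has measure $(1-u^2)^{D/2+o(D)}$. Given $x$ and $\hat x$, the pair $t_2(x),t_2(\hat x)$ is normal and independent of $t_1(x)$, with correlation $P_2(x\cdot\hat x)\to r_*$. Thresholding $\hat t_1+c\,r_*t_2(\hat x)$ attains the curve in (b).

For the upper bound, fix $\kappa\ge0$ and put $\psi=(1+\eta)-\kappa(1-\eta)$, with Lipschitz constant $L$. If $\chi\in\{0,1\}$ indicates acceptance, then $\TPR-\kappa\FPR=\E[\chi\psi(t)]$. For independent standard normal $Z,Z'$, define
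\[
\Gamma(u,v)=\E_Z\Big(\E_{Z'}\,\psi\big(\sqrt\alpha\,u+\sqrt{1-\alpha}\,(\sqrt v\,Z+\sqrt{1-v}\,Z')\big)\Big)_+ .
\]
This function is bounded, continuous, and Lipschitz in $u$. By Jensen's inequality it is nondecreasing in $v\in[0,1]$. The maximum of $\TPR-\kappa\FPR$ along $\ROC_{\alpha+(1-\alpha)v}$ is $\E\Gamma(t_1,v)$. Since this curve is concave and nondecreasing, it suffices to prove, for each $\kappa$,
\begin{equation}\label{eq:goal}
\limsup\E[\chi\psi(t)]\le\E\Gamma(t_1,r_*^2).
\end{equation}

Condition on $w$, which is independent of $A$. Append to each message the value of $t_1(x)$, clipped and rounded as in Sec.~\ref{sec:paradigms}. This can only help the classifier, and it adds $O(\log D)$ bits. Let $u_m$ be the appended value in message $m$, and put $\psi_m(z)=\psi(\sqrt\alpha\,u_m+\sqrt{1-\alpha}\,z)$. Up to an error of mean $o(1)$, the best value of $\E[\chi\psi(t)]$ for a given task and encoder is
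\[
Y(a)=\sum_mp_m\big(\E[\psi_m(t_2(x))\,|\,m]\big)_+ .
\]
This is $L$-Lipschitz in $a$. Since $G\ll K$, Eq.~\eqref{eq:conc} shows that guidance adds only $o(1)$. It remains to bound $\E Y$ for an encoder independent of $A$. At a further cost of $o(1)$, we replace $t_2(x)$ by $x^T\Xi x$, which has covariance $q^2$.

Put $g_m(\Xi)=\E[\psi_m(x^T\Xi x)\,|\,m]$. Fix $\delta>0$, and let $P_m$ project onto the eigenvectors of $C_m=\E[xx^T|m]$ with eigenvalue at least $\delta$. Its rank is at most $1/\delta$. We show that $g_m$ is nearly determined by $\Xi_m=P_m\Xi P_m$.

Let $\Psi_m(r)$ be the mean of $\psi_m(Z_1)\psi_m(Z_2)$ for standard normal variables with correlation $r$. By Mehler's formula, $|\Psi_m'|\le\E\psi_m'(Z)^2\le L^2$. Take $x,x'$ independent given $m$. Resampling the part of $\Xi$ orthogonal to $\Xi_m$ gives
\[
\E\,\mathrm{Var}(g_m|\Xi_m)=\E\big[\Psi_m(q^2)-\Psi_m\big((x^TP_mx')^2\big)\big]\le2L^2\,\E|x^T(I-P_m)x'|\le2L^2\sqrt\delta .
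\]
The last step uses $\E(x^T(I-P_m)x')^2=\tr[(I-P_m)C_m^2]\le\delta$.

For fixed $x$, the variable $x^T\Xi_mx$ is normal with variance $|P_mx|^4$, and the rest of $x^T\Xi x$ is independent of $\Xi_m$. Replace $g_m$ by $\E[g_m|\Xi_m]$, and move the average over $x$ outside the positive part by Jensen's inequality. This yields
\[
\E Y\le\E\,\Gamma(u_m,|P_mx|^4)+\sqrt2L\delta^{1/4}+o(1).
\]
Fix $r\in(r_*,1)$. For a projection $P$ of bounded rank, the beta distribution of $|Px|^2$ gives $\Pr(|Px|^2>r)\le(1-r)^{D/2-o(D)}$. A union bound over the $2^{RD+o(D)}$ messages shows that $\Pr(|P_mx|^2>r)\to0$. Hence $\limsup\E Y\le\E\Gamma(t_1,r^2)+\sqrt2L\delta^{1/4}$. Letting $r\downarrow r_*$ and $\delta\downarrow0$ proves Eq.~\eqref{eq:goal}, and with it (b).

\subsection{The original architecture}

Condition on the task and the $\ell$ linear forms. Let $P$ project onto their span together with $w$, so that $k=\rank P\le\ell+1$. We may give the classifier all of $Px$. Put $P^\perp=I-P$ and
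\[
A'=P^\perp AP^\perp-\frac{\tr(P^\perp A)}{D-k}\,P^\perp .
\]
Both $A'$ and $A-A'$ are traceless. Since $\tr(P^\perp A)=-\tr(PA)$, we have $\|A-A'\|_F^2=O(k\|A\|_{\rm op}^2)=o(D^2)$ in probability. By Eq.~\eqref{eq:norm}, $t_2(x)-x^TA'x\to0$ in probability.

The direction $u=P^\perp x/|P^\perp x|$ is independent of $Px$, and $|P^\perp x|\to1$. In terms of the eigenvalues $b_i$ of $A'$ on the range of $P^\perp$, we can write $u^TA'u=\sum_ib_i(g_i^2-1)/|g|^2$ with $g$ standard normal in $\mathbb R^{D-k}$. Here $\max_i|b_i|=o(D)$ and $\sum_ib_i^2\sim D^2/2$. By Lyapunov's theorem, this variable is asymptotically standard normal.

Thus, given the task and $Px$, the value $t_1$ is known and $t_2$ is asymptotically standard normal. It follows that $\limsup\E[\chi\psi(t)]\le\E\Gamma(t_1,0)$, which proves (c).

\subsection{Unguided encoders}

We have $2/(\lambda+\mu)\le(\ln\lambda-\ln\mu)/(\lambda-\mu)$. Lemma~\ref{lem:one} therefore gives $\E_\rho q=\sum_iV(x_i)\le2\nu/(D-1)$. Together with Eq.~\eqref{eq:mom}, this gives $\E_\rho\xi\le2R\ln2+o(1)$. For $j\ge3$, we have $|\xi|^j\le\xi^2\le q^2+O(1/D)$, so the same bound holds for $\E_\rho\xi^j$. Equation~\eqref{eq:mehler} yields $\Delta\le2R\ln2+o(1)$. Finally, $\TPR-\FPR=\E[(2\chi-1)y]\le\sqrt\Delta$, which proves (d).

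\subsection{Strict ordering}

Let $\varphi$ be the standard normal density. For the reference pair of Sec.~\ref{sec:models} with correlation $r<1$, Gaussian integration by parts gives
\[
\partial_r\,\E[\eta(T)\mathbf 1_{Z>z}]=\varphi(z)\,\E[\eta'(T)\,|\,Z=z]>0 .
\]
At each threshold, raising $r$ therefore raises the TPR and lowers the FPR. Hence $\ROC_F$ is strictly increasing in $F$, and the curve in (a) lies above the curve in (c).

To compare (a) with (b), put $v=1+\ln(1+1/\gamma)$. Then $1-4^{-R}\le2R\ln2\le2\gamma v$, so it suffices that $2\gamma(1+2\gamma)v^2<1$. The left side increases with $\gamma$ while $v>2$, and it is below $0.96$ at $\gamma=1/55$. The rate $R$ increases with $\gamma$ and exceeds $0.13$ at $\gamma=1/55$. This covers every $R\le1/8$. \qed

\end{document}
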